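\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\title[Limit paths and the Poincar\'e-Bendixson problem]{Limit paths and the infinitesimal Poincar\'e-Bendixson problem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
Alonso-Gonz\'alez, Cano and Rosas studied the limit set of an orbit that approaches the spherical frontier of an analytic three-manifold with corners, under conditions of Morse-Smale type. We give a short proof that this set is a point, a periodic orbit or a single poly-cycle. The reason is that the itineraries followed by the orbit in the limit cannot cross. The original assertion that the poly-cycle is always homeomorphic to ${\mathbb S}^1$ needs a correction: we give an example in which it passes twice through a bi-saddle angle. We prove that this is the only exception and that finitely many blow-ups remove it.

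\section{Introduction}
Let $\gamma$ be an orbit of a real analytic vector field $\xi$ on $({\mathbb R}^3,0)$ that tends to the singular point $0$. The limit points of $\gamma(t)/\Vert\gamma(t)\Vert$ as $t\to+\infty$ form its {\em set of accumulation of secants}. This is the $\omega$-limit set of the lift of $\gamma$ by the polar blow-up of the origin, and the infinitesimal Poincar\'e-Bendixson problem asks what it can be.

Alonso-Gonz\'alez, Cano and Rosas \cite{ACR} considered the absolutely isolated singularities of \cite{CCS}, which are reduced by point blow-ups. Such a singularity is {\em generic} if its reduction is of weak Morse-Smale type (Definition \ref{def:ms}). Their answer is the following.

\begin{theorem}\label{th:sec}
If the origin is a generic absolutely isolated singularity of $\xi$, then after finitely many point blow-ups the $\omega$-limit set of the lift of $\gamma$ is a point, a periodic orbit or a poly-cycle homeomorphic to ${\mathbb S}^1$.
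\end{theorem}

They deduce it from their main result, \cite[Theorem 2]{ACR} (we refer throughout to the arXiv version). It asserts that, under the hypotheses of Theorem \ref{th:main} below, $\omega(\gamma)$ is a point or a topological circle. Taken literally this is false, as we show in Section \ref{sec:example}. We prove it under the same hypotheses, with the one exception that the example makes necessary.

\begin{theorem}\label{th:main}
Let $M$ be a real analytic three-manifold with corners whose frontier $\partial M$ is homeomorphic to ${\mathbb S}^2$, and let $\mathcal L$ be an oriented line foliation on $M$ of weak Morse-Smale type. Let $\gamma$ be an orbit in $M\setminus\partial M$ with $\emptyset\neq\omega(\gamma)\subset\partial M$.
\begin{enumerate}
\item The set $\omega(\gamma)$ is a point, a periodic orbit or a poly-cycle that runs once along each of its edges. The poly-cycle is homeomorphic to ${\mathbb S}^1$ unless it passes twice through some bi-saddle angle.
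\item In that exceptional case, it becomes a poly-cycle homeomorphic to ${\mathbb S}^1$ after finitely many blow-ups of singular points.
\end{enumerate}
\end{theorem}

Applying this to the reduction of $\xi$ gives Theorem \ref{th:sec}, with no exception.

The proof in \cite{ACR} shows that $\omega(\gamma)$ is a cyclic graph and then confines $\gamma$ by surfaces, called traps, which are built differently for three kinds of graph. We construct no surfaces and treat all graphs at once. Late arcs of $\gamma$ converge to paths in $\partial M$, and the Morse-Smale conditions prevent these paths from crossing (Section \ref{sec:paths}). One of them makes a full turn around a cycle. If $\gamma$ kept leaving the cycle, a path that enters it would cross a path that leaves it (Section \ref{sec:cycle}). The last two sections concern only the exception.

Weights and their transition rules are taken from \cite{ACC,ACR}, and the fact that a weight determines a path appears there and in \cite{AS}. Logarithmic coordinates are standard near heteroclinic networks; see \cite{ADP}. Lemma \ref{lem:cross} is akin to the absence of switching along a common connection \cite{KS,Agu,CL}. Lemma \ref{lem:exist} is the Butler-McGehee argument \cite{FW}. Proposition \ref{prop:edges} combines the usual argument for chain recurrent sets on the sphere \cite{BH} with the analyticity of the return map, which \cite{ACR} also uses. We prove all that we need beyond the Jordan curve theorem and classical facts on planar flows and hyperbolic singular points. Without genericity, secants can accumulate on much more complicated sets \cite{Bel}.

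\section{Line foliations of weak Morse-Smale type}\label{sec:def}
The manifold $M$ is locally modelled on ${\mathbb R}^3_{\geq0}$. A point of $\partial M$ is a {\em plane point}, an {\em angle} or a {\em corner} if it lies on one, two or three faces, respectively. Angles and corners form the {\em skeleton}. The foliation $\mathcal L$ is given by local analytic vector fields, tangent to the faces and positively proportional on overlaps. We glue them into a smooth vector field $\xi$ near $\partial M$ and parameterize orbits by its flow $\phi_t$. We also orient $\partial M$.

An {\em edge} is a non-singular orbit in $\partial M$ that goes from a singular point, its {\em origin}, to a singular point, its {\em end}. It is a {\em skeleton edge} if it lies in the skeleton and a {\em trace edge} otherwise. A {\em path} is a sequence of consecutive edges, and a {\em poly-cycle} is a periodic path or its support. The edges that leave the end of an edge $\sigma$ are ordered from the left side of $\sigma$ to its right side. So are the edges that arrive at its origin.

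Let $p$ be a hyperbolic singular point between two consecutive edges. It is a saddle, and we write $W^1$ for its one-dimensional invariant variety, stable or unstable. Since the faces are invariant, there are two possibilities.
\begin{enumerate}
\item[(a)] $W^1$ is transversal to a face $D$. Then $p$ is a {\em node} (sink or source) of $D$, and only one half of $W^1$ lies in $M$. If $p$ is a corner, this half is a skeleton edge. Otherwise $p$ is an angle, and this half is a saddle separatrix in the other face.
\item[(b)] $W^1$ lies in every face through $p$. Then $p$ is a {\em plane saddle} or a {\em bi-saddle angle}, according as it is a plane point or an angle. In the latter case $W^1$ is the skeleton. In both cases four half-orbits of $\partial M$, alternately incoming and outgoing, bound four hyperbolic sectors at $p$. We call $p$ {\em four-valent}.
\end{enumerate}
Thus only a four-valent point can have two incoming and two outgoing edges.

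For a skeleton edge $\sigma$, let $y=0$ and $z=0$ be local equations of the faces on its left and on its right, with $y,z\geq0$ on $M$. Suppose that $\sigma$ ends or starts at a saddle $p$ along $W^1$. Complete $y,z$ to coordinates $x,y,z$ at $p$, with $x=0$ the third face if $p$ is a corner. The eigenvalues are $\pm(-\nu,\alpha,\beta)$ with $\nu,\alpha,\beta>0$, and $w=\beta/\alpha$ is the {\em weight of $p$} along $\sigma$. If $p$ is a corner, the {\em transition rule} relates a weight $\rho\in[0,\infty]$ on $\sigma$ to the weight
\begin{equation}\label{eq:rule}
\frac{\alpha\rho-\beta}{\nu}\ \text{ on the $y$-axis, if }\rho\geq w;\qquad
\frac{\nu\rho}{\beta-\alpha\rho}\ \text{ on the $z$-axis, if }\rho\leq w.
\end{equation}
Two consecutive skeleton edges always meet at a corner in this way. The rule between them is a strictly increasing bijection of intervals.

An {\em infinitesimal saddle connection} is a path $\sigma_1\cdots\sigma_k$ of skeleton edges, $k\geq1$, with weights in $(0,\infty)$ related by \eqref{eq:rule}, such that $\sigma_1$ starts along $W^1$ with the weight of its origin and $\sigma_k$ ends along $W^1$ with the weight of its end. (In \cite{ACR} the two faces along an edge are ordered by a fixed numbering. This only replaces some weights by their inverses.)

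\begin{definition}\label{def:ms}
The foliation $\mathcal L$ is of {\em weak Morse-Smale type} if:
\begin{enumerate}
\item its singular points are finite in number, hyperbolic and contained in $\partial M$;
\item no trace edge has both its origin and its end at saddles of its face;
\item it has no infinitesimal saddle connection.
\end{enumerate}
\end{definition}

{\bf Assumption.} In Sections \ref{sec:pb} to \ref{sec:double} the hypotheses of Theorem \ref{th:main} hold, and $\omega=\omega(\gamma)$. This set is compact, connected and invariant, and $\gamma(t)$ tends to it.

\section{Orbits in the omega-limit set}\label{sec:pb}
\begin{proposition}\label{prop:edges}
Either $\omega$ is a periodic orbit, or every non-singular orbit in $\omega$ is an edge.
\end{proposition}
\begin{proof}
Let $\sigma\subset\omega$ be non-singular and non-periodic. If it lies in the skeleton, it is an edge. Otherwise, we claim that it meets each transversal arc in its face at most once. Its limit sets then contain only singular points, so again it is an edge.

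If the claim fails, a piece of $\sigma$ and a piece of the arc form a Jordan curve. This curve bounds a positively invariant closed disc $K\subset\partial M$ such that $\sigma\not\subset K$ and $\phi_T(K)\subset\operatorname{int}K$ for some $T>0$. Take a compact neighborhood $U$ of $\phi_T(K)$ in $M$ with $U\cap\partial M\subset K$. The map $\phi_T$ sends the points of $U$ that are close enough to $\partial M$ into $U$. Since $\sigma$ meets $\phi_T(K)$, there is $t$ with $\gamma(t+jT)\in U$ for all integers $j\geq0$. Hence $\omega\subset K$, a contradiction.

Now suppose that $\omega$ strictly contains a periodic orbit $\sigma$. Being connected, $\omega$ contains other orbits that come arbitrarily close to $\sigma$, and by the claim they are periodic. So the analytic return map on one side of $\sigma$ is the identity. Each periodic orbit separates $\partial M$, hence $\omega$ contains an annulus of them, away from the skeleton.

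On an analytic section with coordinates $(x,y)$, $y\geq0$, the first component of the return map is $x+y^kg(x,y)$, where $g\equiv0$ or $g(x,0)\not\equiv0$. Pass to a smaller annulus and change $x$ affinely. We may then assume that the annulus consists of the orbits $\sigma_c$ through $(c,0)$, $|c|\leq2$, and that returns near it do not decrease $x$. Let $H$ be a continuous function near $\partial M$, equal to $c$ on $\sigma_c$ and to $\pm2$ on the two remaining discs of $\partial M$. There are arbitrarily late time intervals on which $H\circ\gamma$ goes from $1$ to $-1$ within $[-1,1]$. On them $\gamma$ is close to the annulus, and $H\circ\gamma$ differs by $o(1)$ from the value of $x$ at the next return. These values do not decrease, a contradiction.
\end{proof}

From now on, $\omega$ is neither a point nor a periodic orbit.

\section{Limit paths and their weights}\label{sec:paths}
\begin{definition}
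A path $(\sigma_k)_{k\in{\mathbb Z}}$ is a {\em limit path}, with {\em times} $t^k_n$, if the following hold for each $k$ as $n\to\infty$.
\begin{enumerate}
\item[(i)] $t_n^k\to\infty$, and $\gamma(t^k_n)$ tends to a point of $\sigma_k$.
\item[(ii)] $t_n^{k+1}-t_n^k\to\infty$. For each neighborhood $U$ of the end of $\sigma_k$ there is $r$ such that $\gamma([t_n^k+r,t_n^{k+1}-r])\subset U$ for large $n$.
\item[(iii)] If $\sigma_k$ is a skeleton edge, the value of $\log z/\log y$ at $\gamma(t_n^k)$ has a limit $\rho_k\in[0,\infty]$, called the {\em weight} of $\sigma_k$.
\end{enumerate}
\end{definition}
Changing the equations $y,z$, or the times by bounded amounts, changes $\log y$ and $\log z$ by bounded amounts and does not affect the weights. Our arguments involve only late finite arcs of $\gamma$, so they also apply with time reversed.

\begin{lemma}\label{lem:exist}
If $t_n\to\infty$ and $\gamma(t_n)$ stays away from the singular points, then a subsequence of $(t_n)$ is the sequence $(t_n^0)$ of a limit path.
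\end{lemma}
\begin{proof}
We may assume that $\gamma(t_n)\to q$. By Proposition \ref{prop:edges}, $q$ lies on an edge $\sigma_0$, with end $p$. Take a closed ball $B$ around $p$ that contains no whole orbit but $p$, and in which every half-orbit tends to $p$. Choose $r$ with $\phi_t(q)\in\operatorname{int}B$ for $t\geq r$. As $\omega\neq\{p\}$, there is a first time $t_n^1>t_n+r$ at which $\gamma$ leaves $\operatorname{int}B$, and $t_n^1-t_n\to\infty$. Along a subsequence, $\gamma(t_n^1)$ tends to a point of $\omega$ whose negative half-orbit lies in $B$. This point is on an edge $\sigma_1$ with origin $p$. If (ii) failed, we would get in the limit a whole orbit in $B$ other than $p$. Continue forwards and backwards, and take a diagonal subsequence that also satisfies (iii).
\end{proof}

\begin{remark}\label{rk:order}
Let $P,Q$ be limit paths with times $t_n^k,s_n^k$, where $s_n^0\leq t_n^0$. By (ii), between $s_n^k$ and $s_n^{k+1}$ the orbit is away from the singular points only within a bounded distance of these two times. So, along a subsequence, either $t_n^0-s_n^k\to\infty$ for all $k$, or $t_n^0-s_n^k$ is bounded for some $k\geq0$ and $P$ is $Q$ shifted by $k$.
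\end{remark}

\begin{lemma}\label{lem:weight}
Suppose that a skeleton edge of a limit path has weight $\rho$ and ends along $W^1$ at a saddle $p$ of weight $w$. The next edge is the rightmost one leaving $p$ if $\rho>w$, and the leftmost one if $\rho<w$. Whenever it is a skeleton edge, its weight is given by \eqref{eq:rule}. If the edge starts along $W^1$, the same holds for the preceding edge.
\end{lemma}
\begin{proof}
Let $t_n$ and $t_n'=t_n+T_n$ be the times of the two edges. If $f$ is a coordinate at $p$ and $f=0$ is invariant, then $\xi f/f$ is smooth and its value at $p$ is the corresponding eigenvalue $\lambda$. By (ii),
\begin{equation}\label{eq:log}
\log f(\gamma(t_n'))=\log f(\gamma(t_n))+\lambda T_n+o(T_n).
\end{equation}
Let $u_n,v_n\to\infty$ be the values of $-\log y,-\log z$ at time $t_n$, so that $v_n/u_n\to\rho$. At time $t_n'$ they have become $u_n-\alpha T_n+o(T_n)$ and $v_n-\beta T_n+o(T_n)$, and the smaller of the two is bounded. Thus $T_n\sim\min(u_n/\alpha,v_n/\beta)$.

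If $\rho\geq w$, it follows that $-\log z/T_n\to\alpha\rho-\beta$ at time $t_n'$. When this limit is positive, the next edge lies in the right face $z=0$, so it is the rightmost one. Likewise, if $\rho\leq w$ then $-\log y/T_n\to\beta/\rho-\alpha$, and a positive limit puts the next edge in the left face. At a corner we also have $-\log x/T_n\to\nu$. Taking quotients gives \eqref{eq:rule}.
\end{proof}

An edge of a limit path is a {\em $u$-edge} if it is a trace edge whose origin is a saddle of its face, or a skeleton edge that starts along $W^1$ with the weight of its origin. We define {\em $s$-edges} in the same way, using the end. A trace edge that joins two nodes of its face is {\em free}. Only finitely many edges in $\partial M$ are not free.

\begin{lemma}\label{lem:us}
Limit paths have the following properties.
\begin{enumerate}
\item An edge that is not an $s$-edge determines the next edge, weights included. If it is a trace edge, the next one is a $u$-edge.
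\item If $\sigma_i$ is a $u$-edge, then no $\sigma_j$ with $j\geq i$ is an $s$-edge.
\item The edge $\sigma_k$ is free for at most one index $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a skeleton edge that ends along $W^1$, this is Lemma \ref{lem:weight}. In the other cases the end is a sink of a face, as in (a), and the next edge is the only half of $W^1$. If this half is a trace edge, it is a separatrix. If it is a skeleton edge, apply Lemma \ref{lem:weight} backwards: its weight is determined by \eqref{eq:rule} after a skeleton edge, and must equal $w$ after a trace edge.

(2) Take a counterexample with $j-i$ minimal. By (1) and minimality, $\sigma_l$ is not a trace edge for $i\leq l<j$. Reversing time, the same holds for $i<l\leq j$. If $i=j$, a trace edge is excluded by Definition \ref{def:ms}(2). So $\sigma_i\cdots\sigma_j$ lies in the skeleton. Its weights are in $(0,\infty)$, because the first one is, and \eqref{eq:rule} leads out of this interval only after an $s$-edge. It is therefore an infinitesimal saddle connection.

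(3) By (1), a free edge is followed by a $u$-edge and preceded by an $s$-edge. Now apply (2).
\end{proof}

Two paths {\em cross} if they contain segments $a\sigma_1\cdots\sigma_kb$ and $a'\sigma_1\cdots\sigma_kb'$, with $k\geq1$, where $a$ is to the left of $a'$ and $b$ is to the right of $b'$. The two paths may be equal.

\begin{lemma}\label{lem:cross}
Limit paths do not cross.
\end{lemma}
\begin{proof}
Suppose that some $\sigma_i$ is a trace edge. It is not both a $u$-edge and an $s$-edge, so up to reversing time it is not an $s$-edge. By Lemma \ref{lem:us}, neither path has an $s$-edge after it, and the two paths agree from there on. This contradicts $b\neq b'$.

So all $\sigma_i$ are skeleton edges. Let $\rho_i,\rho_i'$ be their weights in the two paths. Since $a\neq a'$ and $b\neq b'$, the common segment starts and ends along $W^1$, at saddles of weights $w_0$ and $w_k$. Lemma \ref{lem:weight} gives
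$$
\rho_1\leq w_0\leq\rho_1',\qquad \rho_k\geq w_k\geq\rho_k'.
$$
The transition rules are strictly increasing, so these are all equalities. Then $\sigma_1$ is a $u$-edge and $\sigma_k$ is an $s$-edge, against Lemma \ref{lem:us}(2).
\end{proof}

\section{Accumulation on a single cycle}\label{sec:cycle}
In this section we prove Theorem \ref{th:main}(1). Fix a limit path $P$. By Lemma \ref{lem:us}(3) it repeats an edge, so it contains a segment $c_0c_1\cdots c_m$ with $c_m=c_0$ and $c_0,\dots,c_{m-1}$ distinct. Extend this segment to an $m$-periodic path $C=(c_i)_{i\in{\mathbb Z}}$, with support $|C|$. We shall see that $C$ is the only limit path.

A point that $C$ meets twice in a period is four-valent. At such a {\em double point} the two branches of $C$ turn around opposite sectors, and rounding them off gives a Jordan curve. Hence $\partial M\setminus|C|$ is the disjoint union of two open {\em sides} $L$ and $R$, which lie on the left and on the right of every $c_i$. Two consecutive edges outside $C$ lie on the same side: if they meet on $|C|$, they meet at a four-valent point and bound a sector.

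A {\em wrong turn} is a passage from one branch of $C$ to the other at a double point. A path {\em visits} a side $V$ at each of its edges in $V$ and at each of its wrong turns around a sector in $V$. A {\em run} of a path is a maximal segment of the form $(c_i)_{i\in I}$, where $I\subset{\mathbb Z}$ is a nonempty interval. It is {\em long} if $I$ has more than $m$ elements. Thus $P$ has a long run containing $c_0\cdots c_m$.

If $I$ has a least element $i$, the edge before the run is to the left or to the right of $c_{i-1}$. Accordingly the path has just visited $L$ or $R$, and we say that the run {\em comes from} that side. Likewise, a run with a last edge {\em goes to} a side. An {\em entrance from $V$} is a run of a limit path that comes from $V$ and either is long or goes to the other side. An {\em exit to $V$} is a run of a limit path that goes to $V$ and either is long or comes from the other side.

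\begin{lemma}\label{lem:door}
If some limit path visits $V$, there are an entrance from $V$ and an exit to $V$.
\end{lemma}
\begin{proof}
We first define the visits of $\gamma$ itself. Mark the finitely many non-free edges in $V$, and also the edge of the given visit if it is free. On each marked edge center a small closed ball that avoids the singular points and meets $\partial M$ only in $V$. For each wrong turn $ab$ around a sector in $V$, take a small closed ball $B$ around the double point, and much smaller closed balls $A,A'\subset B$ centered on $a,b$. Say that $\gamma$ visits $V$ when it is in a ball on a marked edge, or is in some $A'$ having come from $A$ inside $B$. These times form a closed set.

When a limit path visits $V$ at a marked edge or a wrong turn, $\gamma$ visits $V$ within a bounded distance of the corresponding times. In particular $\gamma$ makes arbitrarily late visits. Conversely, if the times of an edge of a limit path are visits of $\gamma$, then the path visits $V$ at that edge or at the turn just before it. Indeed, arcs from $A$ to $A'$ inside $B$ can only converge to the turn $ab$ or to an orbit in its sector.

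Let $t_n$ be the times of $c_0$ in $P$, and let $s_n\leq t_n$ be the last visit of $\gamma$ to $V$ up to $t_n$. Lemma \ref{lem:exist} applied to $(s_n)$ gives a limit path $Q$ that visits $V$. By Remark \ref{rk:order} there are two cases. In the first, $Q$ is a shift of $P$ and this visit precedes the long run; take the last visit to $V$ before that run. In the second, all the times of $Q$ precede $t_n$. By the choice of $s_n$, any later visit of $Q$ to $V$ is at a free edge, so there is at most one; take the last visit of $Q$ to $V$. In both cases the chosen visit is followed by a run that is long or goes to the other side. This is an entrance.

An exit is obtained by reversing time, using the first visit after $t_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Suppose that some limit path visits a side. Then there is a long entrance or a long exit. If the long run of $P$ has a first or a last edge, it is one. Otherwise $P=C$, and an entrance given by Lemma \ref{lem:door} is long because it cannot cross $P$.

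By Lemma \ref{lem:door} we thus have, for one side, say $L$, an entrance $(c_l)_{l\in I}$ and an exit $(c_l)_{l\in J}$, at least one of which is long. Put $i=\min I$ and $j=\max J$, and translate $J$ by a multiple of $m$ so that
$$
i\leq j<i+m.
$$
If the entrance is long, then $j,j+1\in I$. If the exit is long, then $i-1,i\in J$. So the two paths share the nonempty segment indexed by $I\cap J$.

Look at the beginning of this segment. If $i-1\in J$, the first path comes from $L$ and the second comes along $C$. If $i-1\notin J$, the exit is not long, so the second path comes from $R$, while the first comes along $C$ or from $L$. In both cases the first path arrives to the left of the second. Symmetrically, the second path leaves the segment to the left of the first. They cross, against Lemma \ref{lem:cross}.

Hence no limit path visits a side, and every limit path is a shift of $C$. Each non-singular point of $\omega$ lies on a limit path, and $\omega$ has no isolated points, so $\omega=|C|$. Finally, a path enters a plane saddle by an $s$-edge and leaves it by a $u$-edge. By Lemma \ref{lem:us}(2) the periodic limit path $C$ cannot do this. Its double points are therefore bi-saddle angles.
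\end{proof}

\section{Blowing up the double points}\label{sec:double}
\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Let $p$ be a double point of $C$. Up to reversing time, the two skeleton edges end at $p$. Take analytic coordinates $x,y,z$, with $y,z\geq0$, in which the unstable variety is $x=0$ and the eigenvalues are $(-\nu,\alpha,\beta)$. The branches arrive from opposite sides of $x=0$. Branch $1$ leaves along the $z$-axis and branch $2$ along the $y$-axis. These are $u$-edges, so $C$ has no $s$-edge.

We first sharpen \eqref{eq:log}. An orbit that stays near a hyperbolic point for $0\leq t\leq T$ is at distance $O(e^{-\delta t}+e^{-\delta(T-t)})$ from it, for some $\delta>0$. By dominated convergence, the error term in \eqref{eq:log} therefore has a finite limit, which depends only on the limits of $\gamma(t_n)$ and $\gamma(t_n')$.

Follow a branch back from $p$ to the last trace edge. This edge ends at a corner which is a sink of its face. By the sharpened formula, $\log z-\rho\log y$ has a finite limit on the next edge, where $\rho\in(0,\infty)$ is the weight of that edge. The computation in Lemma \ref{lem:weight} carries this property through each following corner, and the limits do not depend on any choice of subsequence. Hence, with a suitable origin of time, the passages of $\gamma$ near $p$ along branch $i$ have the form
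\begin{equation}\label{eq:model}
|x|=e^{-\nu t},\qquad y=\epsilon e^{\alpha t},\qquad z=b_i\,\epsilon^{\rho_i}e^{\beta t},
\end{equation}
up to factors that tend to $1$ as the point tends to $p$. Here $b_i>0$ is fixed and $\epsilon\to0$ depends on the passage. Lemma \ref{lem:weight} gives $\rho_1<\beta/\alpha<\rho_2$.

Choose positive integers $k,l$ with $\rho_1<k/l<\rho_2$. By \eqref{eq:model}, as the point tends to $p$, the function $h=z^l/y^k$ tends to $\infty$ along branch $1$ and to $0$ along branch $2$. Blow up $p$, and then repeatedly the point of the strict transform $S$ of $x=0$ at which $h$ is indeterminate. Each center lies on $S$ and on two faces, so it is singular. By Euclid's algorithm the process stops, and $h$ becomes a continuous map to $[0,\infty]$ near $S$. The lifted branches lie on opposite sides of $S$, and $h$ keeps them apart on $S$. So they are disjoint.

It remains to see that each lifted branch is a simple path. Each side of $S$ is covered by finitely many charts whose coordinates are Laurent monomials in $|x|,y,z$, so we may ignore the factors that tend to $1$. Along \eqref{eq:model}, each of these coordinates is either $c\,\epsilon^d$ or
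$$
c\,e^{\mu(t-\theta|\log\epsilon|)},\qquad\mu\neq0,
$$
with constants $c,d,\mu,\theta$. As $\epsilon\to0$, those of the first kind converge in $[0,\infty]$. Those of the second kind sweep $[0,\infty]$ one after another in the order of their $\theta$, and those with equal $\theta$ do so together, in a way that does not depend on $\epsilon$. So the curves converge to a single finite path along which every chart coordinate is monotone. Such a path cannot return to a point that it has left.

Doing this at every double point turns $\omega$ into a simple poly-cycle.
\end{proof}

\section{A limit set with double points}\label{sec:example}
\begin{proposition}
There are $M$, $\mathcal L$ and $\gamma$ satisfying the hypotheses of Theorem \ref{th:main} for which $\omega(\gamma)$ consists of two points joined by four arcs.
\end{proposition}
\begin{proof}
On the tetrahedron $\{x\in{\mathbb R}^4_{\geq0}:\sum x_i=1\}$, with indices modulo $4$, consider the cyclically symmetric system $\dot x_i=x_i(f_i-\sum_jx_jf_j)$, where
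$$
f_i=x_{i+2}^2-x_{i-1}^2-3x_{i+1}^2+9x_{i-1}x_{i+1}+4x_{i+1}x_{i+2}.
$$
Thus $\frac{d}{dt}\log(x_i/x_j)=f_i-f_j$. On the face $x_4=0$, with $(x,y,z)=(x_1,x_2,x_3)$,
$$
f_1=z^2-3y^2+4yz,\qquad f_2=9xz-x^2-3z^2,\qquad f_3=x^2-y^2.
$$
The open face has no singular point. Indeed, $f_1=f_3$ means $x^2-z^2=2y(2z-y)$. If $x\leq z$, then $y\geq2z$ and $f_2-f_3\geq y^2-3z^2>0$. If $x\geq z$, substituting for $x^2$ gives $f_2-f_3\geq y^2+4(y-z)^2>0$. The singular points on the frontier are therefore the following.
\begin{itemize}
\item The vertices $v_i$, with eigenvalues $-1,1,-3$ for $x_{i+1},x_{i+2},x_{i+3}$.
\item The midpoints $m_i=m_{i+2}$ of the segments $[v_i,v_{i+2}]$. They are bi-saddle angles with eigenvalues $-1/2,1,1$.
\item One hyperbolic source on each segment $[v_i,v_{i+1}]$. On $[v_1,v_2]$ it is the zero of $f_1-f_2=x_1^2-3x_2^2$, and its normal eigenvalues are $5x_2^2$ and $(4\sqrt3-5)x_2^2$.
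\end{itemize}
They are all hyperbolic, so the interior singular points form a compact set. Remove this set to obtain $M$.

No saddle of a face has a stable separatrix in the open face. The only skeleton edges between saddles go from $v_i$, of weight $3^{\pm1}$, to $m_i$, of weight $1$. So the foliation is of weak Morse-Smale type.

Let $\tau_i$ be the unstable separatrix of $m_{i-1}$ in the face $x_{i+2}=0$. This face has no periodic orbit, since it has no interior singular point, and it has no cycle of saddle connections. By the planar Poincar\'e-Bendixson theorem, $\tau_i$ ends at its only sink $v_i$. Take a small compact section $\Delta_i$ of $\tau_i$ whose points in $\partial M$ are all attracted by $v_i$.

Consider an orbit that starts on $\Delta_i$ with $x_{i+2}=\epsilon$, and let $\epsilon\to0$. By the estimate \eqref{eq:log}, it leaves $v_i$ with $x_{i+1}=\epsilon^{1+o(1)}$ and $x_{i+3}=\epsilon^{3+o(1)}$, uniformly on $\Delta_i$. It then passes $m_i$ and reaches $\Delta_{i+1}$ at distance $o(1)$ from $\tau_{i+1}$, with $x_{i+3}=\epsilon^{2+o(1)}$. For small $\epsilon>0$ this repeats forever, and the limit set of the orbit is the poly-cycle
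$$
v_1\to m_1\to v_2\to m_2\to v_3\to m_1\to v_4\to m_2\to v_1 .
$$
It consists of four arcs joining $m_1$ and $m_2$.
\end{proof}

\begin{remark}
The example falls under case A of \cite[Section 8]{ACR}, where the cycle is closed at the first repeated singular point. At a bi-saddle angle the orbit may instead continue along a new edge. This is why in Section \ref{sec:cycle} we close the cycle at a repeated edge.
\end{remark}

\end{document}
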